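# Comparing Smooth Spaces with Two Points, the Rationals, and a Half-Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stacey's comparison of the categories of smooth spaces due to Chen, Frölicher, Sikorski, Smith, and Souriau. We construct the functors between them directly, determine their adjoints, and show that no two of the categories are equivalent. The last statement, originally deduced from a rigidity theorem for the real line, follows from three elementary invariants. In particular, group objects detect isomorphisms of Souriau spaces but not of Chen spaces.

## 1. Introduction

The aim of this note is to simplify the comparison, made by Stacey in [St], of five categories that extend the category of smooth manifolds. They were introduced by Chen [C77], Souriau [So], Frölicher [Fr], Smith [Sm], and Sikorski [Si], and we denote them by $\mathbf{Ch}$, $\mathbf{So}$, $\mathbf{Fr}$, $\mathbf{Sm}$, and $\mathbf{Si}$. There are two things to ask.

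1. How are these categories related by the functors that their definitions suggest?
2. Might some other functor make two of them equivalent?

The answers are as follows.

| Embedding | Left inverse | Adjunction |
|---|---|---|
| $\mathrm{Min}\colon\mathbf{So}\to\mathbf{Ch}$ | $\mathrm{Res}$ | $\mathrm{Min}\dashv\mathrm{Res}$ |
| $\mathrm{Max}\colon\mathbf{So}\to\mathbf{Ch}$ | $\mathrm{Res}$ | $\mathrm{Res}\dashv\mathrm{Max}$ |
| $\mathrm{Plot}\colon\mathbf{Fr}\to\mathbf{So}$ | $\mathrm{Fun}$ | $\mathrm{Fun}\dashv\mathrm{Plot}$ |
| $\mathrm{Fine},\mathrm{Coarse}\colon\mathbf{Fr}\to\mathbf{Sm}$ | $\mathrm{Curv}$ | none |
| $\mathrm{Inc}\colon\mathbf{Sm}\to\mathbf{Si}$ | $\mathrm{Sat}$ | $\mathrm{Inc}\dashv\mathrm{Sat}$ |

*Table 1. The functors between the five categories.*

**Theorem** (Stacey).

1. *The functors in the first column of Table 1 are full embeddings, with the left inverses and adjunctions shown.*
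2. *The functors in the table have no other adjoints.*
3. *No two of $\mathbf{Ch}$, $\mathbf{So}$, $\mathbf{Fr}$, $\mathbf{Sm}$, and $\mathbf{Si}$ are equivalent, by any functor whatever.*

Stacey obtains the first part from a general theory of test objects and forcing conditions. For the third, he replaces an equivalence by an isomorphism that preserves underlying sets, and then shows that it must fix the real line and the test objects. This requires classifying the Frölicher structures on $\mathbb R$ for which every $C^\infty$-map is an endomorphism, which he does by adapting the proof of a theorem of Takens [Ta]. The later accounts known to us, [BH] and [KW], quote the inequivalence from [St].

Our proof never needs to recognise the real line. Counting two-point objects sorts the categories into three groups: $\mathbf{Fr}$ alone, $\mathbf{Sm}$ with $\mathbf{Si}$, and $\mathbf{Ch}$ with $\mathbf{So}$. The rationals separate the first pair, and a first derivative at the end of a half-line separates the second.

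Several ingredients are borrowed. The functors, the use of terminal and two-point objects, and the idea that an endpoint distinguishes Chen's plots from Souriau's are all from [St]. Several examples in Section 4 are pared-down versions of those in [St, §7]. Direct treatments of some of the functors can be found in [BH], [BKW], and [KW], and the rationals and the $C^k$ line appear as examples in [BKW]. Using a group law to add and reverse tangent vectors is familiar from the theory of diffeological groups; see [CW] and its references. What we have not found elsewhere is the use of the invariants in Propositions 5.2 and 5.4.

Here is the plan. Section 2 contains the definitions and our examples. Sections 3, 4, and 5 prove the three parts of the theorem in turn, and Section 5 can be read directly after Section 2. Section 6 deals with a side issue, the three earlier definitions of Chen that also appear in Stacey's diagram.

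Throughout, $U$ is an open subset and $C$ a convex subset of a Euclidean space. A *$C^\infty$-map* on either has continuous derivatives of all orders, one-sided where necessary. A function $f$ is *smooth along* $\phi$ if $f\phi$ is $C^\infty$. We quote one result, which is not used for the third part of the theorem.

**Boman–Kriegl theorem** ([Bo, Theorem 1], [KM, Theorem 24.5]). *A real function on an open or convex subset of a Euclidean space is $C^\infty$ if it is smooth along every $C^\infty$-map from $\mathbb R$ into that subset.*

## 2. The Categories and Some of Their Objects

**Definition 2.1** (Chen [C77], Souriau [So]). A *Chen space* is a set $X$ with a family of maps $C\to X$, its *plots*. The family contains the constant maps, is closed under precomposition with $C^\infty$-maps, and contains every map that is locally a plot. A *Souriau space* is defined in the same way with domains $U$. Morphisms take plots to plots.

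**Definition 2.2** (Frölicher [Fr]). A *Frölicher space* is a set $X$ with a family of *curves* $\mathbb R\to X$ and a family $\mathcal F$ of real functions. The curves are exactly the maps along which every member of $\mathcal F$ is smooth, and $\mathcal F$ consists of exactly the functions smooth along every curve. Morphisms take curves to curves; equivalently, they pull $\mathcal F_Y$ back into $\mathcal F_X$.

**Definition 2.3** (Sikorski [Si], Smith [Sm]). Let $\mathcal F$ be a non-empty set of continuous real functions on a topological space $X$.

The pair is a *Sikorski space* if $\mathcal F$ contains $g(f_1,\dots,f_k)$ for all $f_i\in\mathcal F$ and $g\in C^\infty(\mathbb R^k)$, and contains every function that locally agrees with members of $\mathcal F$.

A *plot* of the pair is a continuous map $U\to X$ along which every member of $\mathcal F$ is smooth. Write $\overline{\mathcal F}$ for the continuous functions smooth along every plot. The pair is a *Smith space* if $\mathcal F=\overline{\mathcal F}$.

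In both cases, morphisms are continuous maps that pull $\mathcal F_Y$ back into $\mathcal F_X$.

Every Smith space is a Sikorski space, since $\overline{\mathcal F}$ satisfies both Sikorski axioms.

**Remark.** Continuity of Sikorski morphisms is omitted in [St, §2] but imposed in the rest of that paper. Omitting it gives a category $\mathbf{Si}'$, equivalent to the usual category of differential spaces. We prove the third part of the theorem for $\mathbf{Si}'$ as well.

In each category a set has a *discrete* structure, for which every map out of it is a morphism, and an *indiscrete* one, for which every map into it is. A topological space $X$ gives a Smith space $X_c$ by taking all continuous functions. It also gives a Souriau space, again written $X_c$, by taking all continuous plots.

**Two points.** We write $\Delta$ and $\nabla$ for $\{0,1\}$ with the discrete and indiscrete structures. We write $S$ for $\{0,1\}_c$ when the open sets are $\emptyset$, $\{1\}$, and $\{0,1\}$.

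**The rationals.** Give $\mathbb Q$ its usual topology. The locally Lipschitz functions make it a Sikorski space $\mathbb Q_\ell$. The identity $\mathbb Q_c\to\mathbb Q_\ell$ is a morphism, but its inverse is not, because of $\sqrt{|x|}$.

**The half-line.** Let $H$ be the Chen space $[0,\infty)$ with all $C^\infty$-maps as plots. Let $H_0$ be the same set with only those plots $p\colon C\to H$ that satisfy

$$(p\gamma)'(0)=0\quad\text{for every $C^\infty$-map }\gamma\colon[0,1]\to C\text{ with }p\gamma(0)=0 .$$

This condition holds for constants and survives precomposition. It is local because $\gamma$ can be rescaled. Hence $H_0$ is a Chen space. The identity $H_0\to H$ is a morphism, but its inverse is not, because of the inclusion of $[0,1]$.

**Lemma 2.4.**

1. *A continuous map from a Smith space to a countable Smith space is a morphism.*
2. *On a countable Frölicher space, $\mathcal F$ consists of the functions that are constant along every curve.*

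*Proof.* A continuous real function on $U$ with countable image is locally constant. For (1), apply this to $fh\phi$, where $h$ is the map, $f$ is a function of its target, and $\phi$ is a plot of its source. For (2), apply it to the composite of a function and a curve. ∎

## 3. The Functors

None of our functors changes underlying sets or maps. It follows that any of them with a left inverse in the table is a full embedding. To prove $E\dashv E'$, it is enough to see that the same maps are morphisms $EX\to Y$ and $X\to E'Y$. Below, $\theta$ always denotes a $C^\infty$-map.

**Chen and Souriau.** Let $X$ be a Chen space and $Y$ a Souriau space.

- The plots of $\mathrm{Res}\,X$ are the maps $p\colon U\to X$ such that $p\theta$ is a plot of $X$ for every $\theta\colon C\to U$.
- The plots of $\mathrm{Min}\,Y$ are the maps $C\to Y$ that are locally of the form $p\theta$, with $p$ a plot of $Y$.
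- The plots of $\mathrm{Max}\,Y$ are the maps $q\colon C\to Y$ such that $q\theta$ is a plot of $Y$ for every $\theta\colon U\to C$.

None of these operations changes the plots whose domain is an open ball. By locality, $\mathrm{Res}\,\mathrm{Min}$ and $\mathrm{Res}\,\mathrm{Max}$ are the identity.

A map $h$ is a morphism $\mathrm{Min}\,Y\to X$, or $Y\to\mathrm{Res}\,X$, exactly when every $hp\theta$ is a plot of $X$. A map $h$ is a morphism $X\to\mathrm{Max}\,Y$ exactly when $hq\theta$ is a plot of $Y$ for every plot $q\colon C\to X$ and every $\theta\colon U\to C$. The maps $q\theta$ are plots of $\mathrm{Res}\,X$, and every plot of $\mathrm{Res}\,X$ is locally of this form. So the condition says that $h$ is a morphism $\mathrm{Res}\,X\to Y$.

**Souriau and Frölicher.** For a Frölicher space $Y$, the plots of $\mathrm{Plot}\,Y$ are the maps $U\to Y$ along which every member of $\mathcal F_Y$ is smooth. For a Souriau space $X$, the functions of $\mathrm{Fun}\,X$ are those smooth along every plot, and the curves are the maps along which all these functions are smooth.

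A function smooth along these curves is smooth along $p\theta$ for every plot $p\colon U\to X$ and every $\theta\colon\mathbb R\to U$. By the Boman–Kriegl theorem it is smooth along $p$. Thus $\mathrm{Fun}\,X$ is a Frölicher space.

The curves of $Y$ are plots of $\mathrm{Plot}\,Y$, so $\mathrm{Fun}\,\mathrm{Plot}$ is the identity. A map $h$ is a morphism $\mathrm{Fun}\,X\to Y$, or $X\to\mathrm{Plot}\,Y$, exactly when $fhp$ is $C^\infty$ for every $f\in\mathcal F_Y$ and every plot $p$ of $X$.

**Frölicher and Smith.** The functors $\mathrm{Fine}$ and $\mathrm{Coarse}$ keep $\mathcal F$ and add a topology. For the first it is the finest that makes the curves continuous, and for the second it is the coarsest that makes the functions continuous. With either choice, functions, curves, and Frölicher morphisms are all continuous. In particular the curves are plots, so $\overline{\mathcal F}=\mathcal F$.

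For a Smith space $X$, the curves of $\mathrm{Curv}\,X$ are all the maps $\mathbb R\to X$, continuous or not, along which every member of $\mathcal F$ is smooth. Its functions are those smooth along these curves. By Definition 2.2, $\mathrm{Curv}$ is left inverse to both $\mathrm{Fine}$ and $\mathrm{Coarse}$.

**Smith and Sikorski.** The functor $\mathrm{Inc}$ is the inclusion, and $\mathrm{Sat}$ replaces $\mathcal F$ by $\overline{\mathcal F}$. These two families have the same plots, so the result is a Smith space. Clearly $\mathrm{Sat}\,\mathrm{Inc}$ is the identity.

A morphism $X\to Y$ takes plots to plots, and therefore pulls $\overline{\mathcal F}_Y$ back into $\overline{\mathcal F}_X$. So $\mathrm{Sat}$ is a functor, and when $X$ is a Smith space every morphism $X\to Y$ is a morphism $X\to\mathrm{Sat}\,Y$. The converse holds because $\mathcal F_Y\subseteq\overline{\mathcal F}_Y$.

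This proves the first part of the theorem.

## 4. No Further Adjunctions

A jointly surjective family of morphisms $e_i\colon X_i\to Y$ is a *quotient family* if a map $h\colon Y\to Z$ is a morphism whenever every $he_i$ is. An injective morphism $m\colon A\to X$ is a *subspace inclusion* if a map $h\colon Z\to A$ is a morphism whenever $mh$ is.

**Lemma 4.1.** *A functor in Table 1 that has a right adjoint preserves quotient families. One that has a left adjoint preserves subspace inclusions.*

*Proof.* Given a jointly surjective family $(e_i)$, form a diagram from the $X_i$ as follows. For each pair $x\in X_i$, $x'\in X_j$ with $e_i(x)=e_j(x')$, add a one-point object mapping to $x$ and to $x'$. The family is a quotient family exactly when it is a colimit of this diagram, and our functors preserve the recipe for the diagram.

An injective morphism that is an equaliser is a subspace inclusion. Conversely, a subspace inclusion is the equaliser of two maps to $\nabla$, namely the characteristic function of its image and the constant $1$. Now use the fact that left adjoints preserve colimits and right adjoints preserve equalisers. ∎

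Let $\chi$ be the characteristic function of $(0,\infty)$. Let $J$ be the Souriau space $[0,\infty)$ with the $C^\infty$-maps as plots. A plot $p\colon U\to J$ has a minimum at each of its zeros, so its derivative vanishes there. By the chain rule,

$$p\theta\text{ is a plot of }H_0\text{ for every $C^\infty$-map }\theta\colon C\to U.\tag{$*$}$$

### 4.1 Functors without right adjoints

**Plot, Fine, and Coarse.** In $\mathbf{Fr}$, the map $\chi\colon\mathbb R\to\nabla$ is a quotient, because a function on $\{0,1\}$ that is smooth along $\chi$ is constant. Each functor takes it to $\chi\colon\mathbb R\to\nabla$. This is not a quotient in $\mathbf{So}$ or $\mathbf{Sm}$, since $\chi\colon\mathbb R\to S$ is a morphism and the identity $\nabla\to S$ is not.

**Curv.** The map $\chi\colon\mathbb Q_c\to S$ is a topological quotient and $S$ carries all its continuous functions, so it is a quotient in $\mathbf{Sm}$. The functor makes $\mathbb Q_c$ discrete and $S$ indiscrete. The result is not a quotient, as the identity $\nabla\to\Delta$ shows.

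**Sat.** For $k\ge1$, let $R_k$ be the Sikorski space $\mathbb R$ with the $C^k$ functions. The identity maps $R_k\to\mathbb R$ form a quotient family, since $\bigcap_k C^k=C^\infty$.

A plot $\phi$ of $R_k$ is $C^\infty$. If its derivative were non-zero at $u$, then $|\phi-\phi(u)|^{2k+1}$ would not be $C^\infty$, contrary to the definition of a plot. So plots are locally constant and $\mathrm{Sat}\,R_k=\mathbb R_c$. But $\mathrm{Sat}\,\mathbb R=\mathbb R$, and the identity $\mathbb R\to\mathbb R_c$ is not a morphism.

**Max.** The plots $p\colon U\to J$ form a quotient family. By the Boman–Kriegl theorem the plots of $\mathrm{Max}\,U$ are the $C^\infty$-maps. By $(*)$, each $p$ is therefore a morphism $\mathrm{Max}\,U\to H_0$. The identity $\mathrm{Max}\,J\to H_0$ is not a morphism, because of the inclusion of $[0,1]$.

### 4.2 Functors without left adjoints

**Fun and Curv.** Let $V=\{a,b,o\}$, where the non-empty open sets are those containing $o$. The subspace $A=\{a,b\}$ is discrete, and $A_c\to V_c$ is a subspace inclusion in both $\mathbf{So}$ and $\mathbf{Sm}$.

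Continuous real functions on $V$ are constant. So are the functions smooth along all continuous plots, since the map equal to $o$ on $(0,\infty)$ and to $a$ elsewhere on $\mathbb R$ is continuous, and likewise for $b$. Both functors therefore make $V_c$ indiscrete while leaving $A_c$ discrete. The result is not a subspace inclusion, as the indiscrete structure on $A$ shows.

**Fine and Coarse.** In $\mathbf{Fr}$, the map from discrete $\mathbb Q$ to $\mathbb R$ is a subspace inclusion, because smooth curves with rational values are constant. Both functors give $\mathbb Q$ the discrete topology. But $\mathbb Q_c\to\mathbb R$ is a morphism, and the identity from $\mathbb Q_c$ to discrete $\mathbb Q$ is not.

**Inc.** By Lemma 2.4(1), $\mathbb Q_c\to\mathbb R$ is a subspace inclusion in $\mathbf{Sm}$. It is not one in $\mathbf{Si}$, since $\mathbb Q_\ell\to\mathbb R$ is a morphism and the identity $\mathbb Q_\ell\to\mathbb Q_c$ is not.

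**Min.** The map $J\to\mathbb R$ is a subspace inclusion, and $H\to\mathrm{Min}\,\mathbb R$ is a morphism. By $(*)$, every plot of $\mathrm{Min}\,J$ is a plot of $H_0$. Hence the identity $H\to\mathrm{Min}\,J$ is not a morphism.

This proves the second part of the theorem.

## 5. No Equivalences

In each category the one-point space is terminal, and the morphisms from it to $X$ are the elements of $X$. An equivalence therefore preserves the cardinality of objects and the bijectivity of morphisms. It also preserves group objects. Consequently each of the three properties below is invariant under equivalence.

**Proposition 5.1.** *The number of isomorphism classes of two-point objects is two in $\mathbf{Fr}$ and $\mathbf{Si}'$, three in $\mathbf{Sm}$ and $\mathbf{Si}$, and at least four in $\mathbf{Ch}$ and $\mathbf{So}$.*

*Proof.* In $\mathbf{Fr}$ and $\mathbf{Si}'$ an object is determined up to isomorphism by its functions. On two points these are either the constants or, by composing with affine maps, all functions. Both cases occur.

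In $\mathbf{Sm}$ and $\mathbf{Si}$ the topology determines the functions. If it is discrete, locality forces all functions. Otherwise only the constants are continuous. So the classes are those of $\Delta$, $S$, and $\nabla$.

In $\mathbf{Ch}$ and $\mathbf{So}$, define four structures on $\{0,1\}$ by requiring of a plot $p$ that $p^{-1}(1)$ be, respectively,

$$\text{open and closed},\qquad\text{open},\qquad\text{locally closed},\qquad\text{arbitrary}.$$

Each condition is local and is preserved by continuous preimages, so the axioms hold. The structures increase strictly, as the characteristic functions of $(0,\infty)$, $\{0\}$, and $\mathbb Q$ in $\mathbb R$ show. An isomorphism between two of them would have to be the transposition. That would exchange the two families of plots, which is impossible when one strictly contains the other. ∎

**Remark.** The last proposition of [St, §8], in the arXiv version, counts only two Chen or Souriau structures on $\{0,1\}$. The argument above corrects that count, and the conclusion drawn there still holds.

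**Proposition 5.2.** *The following statement holds in $\mathbf{Sm}$ and $\mathbf{Fr}$, and fails in $\mathbf{Si}$ and $\mathbf{Si}'$.*

> *A bijective morphism $h\colon X\to Y$ of countable objects is invertible whenever every morphism from $X$ to a two-point object factors through $h$.*

*Proof.* In $\mathbf{Sm}$, the characteristic function of an open set $W\subseteq X$ is a morphism to $S$. Since it factors through $h$, the set $h(W)$ is open. So $h^{-1}$ is continuous, and it is a morphism by Lemma 2.4(1).

In $\mathbf{Fr}$, let $f\in\mathcal F_X$. By Lemma 2.4(2), the characteristic function of each level set of $f$ is a morphism to $\Delta$. These all factor through $h$, so $fh^{-1}$ is constant along every curve of $Y$. Thus $fh^{-1}\in\mathcal F_Y$.

In $\mathbf{Si}$ and $\mathbf{Si}'$, take the non-invertible identity $\mathbb Q_c\to\mathbb Q_\ell$. A morphism from $\mathbb Q_c$ to a two-point object pulls functions back to continuous functions with finite image. These are locally constant and hence locally Lipschitz. So the same map is a morphism from $\mathbb Q_\ell$. ∎

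It remains to separate $\mathbf{Ch}$ from $\mathbf{So}$. A Chen plot may leave the end of the half-line with positive speed. The next lemma says that it cannot do so by way of a group, because the group law would let us reverse it.

**Lemma 5.3.** *If $G$ is a group object in $\mathbf{Ch}$, then every morphism $f\colon G\to H$ is a morphism $G\to H_0$.*

*Proof.* By the definition of $H_0$, it is enough to show that $(fc)'(0)=0$ for every plot $c\colon[0,1]\to G$ with $fc(0)=0$. Put

$$u(s,t)=f\big(c(s)\,c(t)^{-1}c(0)\big),\qquad (s,t)\in[0,1]^2 .$$

The group operations are morphisms, so $u$ is a plot of $H$, that is, a non-negative $C^\infty$ function. It vanishes on the diagonal. Its two partial derivatives at the origin are therefore non-negative and sum to zero, so both vanish. Since $u(s,0)=fc(s)$, we are done. ∎

**Proposition 5.4.** *The following statement holds in $\mathbf{So}$ and fails in $\mathbf{Ch}$.*

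> *A morphism $h\colon X\to Y$ is invertible whenever $\mathrm{Hom}(G,X)\to\mathrm{Hom}(G,Y)$ is a bijection for every group object $G$.*

*Proof.* In $\mathbf{So}$, each $\mathbb R^n$ is a group object, and the morphisms $\mathbb R^n\to X$ are the plots with that domain. Taking $n=0$ shows that $h$ is bijective. Taking all $n$ shows that $h^{-1}$ preserves plots with domain $\mathbb R^n$. Every $U$ is locally diffeomorphic to some $\mathbb R^n$, so $h^{-1}$ preserves all plots.

In $\mathbf{Ch}$, the non-invertible identity $H_0\to H$ satisfies the hypothesis by Lemma 5.3. ∎

Proposition 5.1 distinguishes every pair of categories except $(\mathbf{Fr},\mathbf{Si}')$, $(\mathbf{Sm},\mathbf{Si})$, and $(\mathbf{Ch},\mathbf{So})$. Proposition 5.2 distinguishes the first two of these and Proposition 5.4 the last. This completes the proof of the theorem.

## 6. Chen's Earlier Definitions

Figure 1 of [St] also shows three reflections involving Chen's definitions from [C73] and [C75]. The arguments of [St, §§7–8] concern only the five categories above, and we make no claim about further adjoints or equivalences for these three. The reflections themselves can be constructed as in Section 3.

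An object of $\mathbf{Ch}_{75a}$ is a topological space with a family of continuous plots on closed convex sets, containing the constants and closed under precomposition with $C^\infty$-maps. Morphisms are continuous and preserve plots. The Hausdorff objects form $\mathbf{Ch}_{73}$.

Call a family of $C^\infty$-maps $\theta_i\colon C_i\to C$ of closed convex sets *determining* if a continuous function on $C$ is $C^\infty$ whenever it is smooth along every $\theta_i$. An object lies in $\mathbf{Ch}_{75b}$ if a continuous map $\phi$ is a plot whenever all the $\phi\theta_i$ are plots for some determining family.

The reflection $\mathbf{Ch}_{75a}\to\mathbf{Ch}_{73}$ pushes the plots forward to the maximal Hausdorff quotient.

The reflection $\mathbf{Ch}_{75a}\to\mathbf{Ch}_{75b}$ intersects all the $\mathbf{Ch}_{75b}$-structures that contain the given plots. To check the universal property, let $h$ be a morphism to an object of $\mathbf{Ch}_{75b}$. The continuous maps $\phi$ for which $h\phi$ is a plot form one of the structures being intersected.

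Finally, a Smith space gives an object of $\mathbf{Ch}_{75b}$ whose plots are the continuous maps along which every member of $\mathcal F$ is smooth. In the other direction, take the continuous functions smooth along all plots. These form a Smith structure by the Boman–Kriegl theorem. The second functor is left inverse to the first, because $\mathbb R^n$ is closed and convex and every $U$ is locally diffeomorphic to it. It is also left adjoint, because on either side a continuous map $h$ is a morphism exactly when every composite $fh\phi$ is $C^\infty$.
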